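# A counting proof of the sub-packetization bound for optimal-access MSR codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balaji, Vajha and Kumar proved that a linear optimal-access $(n,k)$ MSR code with $r=n-k$ has sub-packetization $\alpha\ge\min\{r^{\lceil (n-1)/r\rceil},r^{k-1}\}$. We prove this from the definitions in under a page, by counting codewords. The proof uses no linear algebra, so it also covers nonlinear codes over any finite alphabet. We also give a short proof of their bound for general linear MSR codes, and improve that bound from $e^{(k-1)(r-1)/(2r^2)}$ to $r^{(k-1)/(2r)}$.

## 1. Introduction

### Definitions

Let $Q$ be a finite alphabet of size $q\ge2$. Let $1\le k<n$, $r=n-k$ and $\alpha=r\beta$, where $\beta$ is a positive integer. A code is a set of words $c=(c_1,\dots,c_n)\in(Q^\alpha)^n$. *Node* $i$ consists of $\alpha$ *cells*, which hold $c_i$. The number $\alpha$ is the *sub-packetization*.

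- The code is *MDS* if every assignment of contents to any $k$ nodes extends to exactly one codeword.
- Node $j$ is *repairable* if there are maps $h_{ij}:Q^\alpha\to Q^\beta$, for $i\ne j$, such that the $n-1$ *messages* $h_{ij}(c_i)$ determine $c_j$.
- Node $j$ has *optimal-access repair* if moreover each $h_{ij}$ copies a fixed set of $\beta$ cells of node $i$. We say that $j$ *reads* these cells. The set may depend on both $i$ and $j$.

A *minimum storage regenerating (MSR) code*, with $d=n-1$ helpers, is an MDS code in which every node is repairable. It is *optimal-access* if every node has optimal-access repair.

### The main theorem

**Theorem 1.** *If $w\le n-1$ nodes of an MDS code have optimal-access repair, then*
$$\alpha\ge\min\{r^{\lceil w/r\rceil},\,r^{k-1}\}.$$
*In particular, every optimal-access MSR code has $\alpha\ge\min\{r^{\lceil (n-1)/r\rceil},r^{k-1}\}$.*

For linear codes with linear repair, this is the main theorem of Balaji, Vajha and Kumar [1, Theorem III.1 and Corollary III.2], first obtained by Balaji and Kumar. It improved the bound $r^{(k-1)/r}$ of Tamo, Wang and Bruck [2]. Optimal-access MSR codes with $\alpha=r^{\lceil n/r\rceil}$ exist [3, 4].

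The proofs I know are those in [1], in the thesis [5], and in the extension to several failures by Wang, Zhang and Hu [6]. They take three steps:

1. Write the encoder and the repair decoder as block matrices, and derive full-rank and interference-alignment conditions (see also [7]).
2. Transport intersections of row spaces through the blocks, to compare different helpers.
3. Use a further rank computation to show that each added repair subspace divides the dimension of the intersection by at least $r$.

A double count then finishes the proof.

**What is new.** We keep the plan of [2, 1], which is to bound intersections and then apply the pigeonhole principle. We remove all of the algebra that carried it out. Step 1 becomes a few lines of counting (Lemma 1). Steps 2 and 3 become two uses of one observation, $(*)$ below. Neither the code nor the repair needs to be linear. Section 2 is the whole proof, and it relies on no outside result.

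### Repair without the access restriction

The other lower bound in [1] is the following.

**Theorem 2.** *Let $r\ge2$. If $k$ nodes of a linear MDS code over $\mathbb F_q$ are repairable by linear messages, then*
$$\alpha\ge\Big(\frac{r^2}{r^2-r+1}\Big)^{(k-1)/2}\ge e^{(k-1)(r-1)/(2r^2)}.$$

This is due to Alrabiah and Guruswami [8] and to [1, Theorem II.3], and it is the best previous bound I know. Both proofs use inductively proved inequalities for dimensions of sums of subspaces. The proof in [1] also needs the intersection bound and a two-parameter recursion. Section 4 replaces these by one averaging step.

Section 5 proves a stronger bound.

**Theorem 3.** *Under the hypotheses of Theorem 2, $\alpha^2\ge r^{\lceil (k-1)/r\rceil}$.*

Alrabiah and Guruswami raised the problem of improving the base of their exponential to $r$. Theorem 3 does this. Linear MSR codes with $\alpha=r^{\lceil n/(r+1)\rceil}$ exist [9], so for $k,r\ge2$ the least sub-packetization of a linear MSR code is $r^{\Theta(n/r)}$.

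To my knowledge, the nonlinear case of Theorem 1, the corollary in Section 3, and Theorem 3 are new results. We do not prove the sharper conjecture $k\le(r+1)\log_r\alpha+O(1)$ of [8], and we do not treat the structural results of [1] on codes that attain the bound.

## 2. Proof of Theorem 1

Freeze the contents of $k-1$ nodes. We call the $q^\alpha$ codewords with these contents a *slice*, and the other $r+1$ nodes *free*. By the MDS property, each free node takes every value exactly once on the slice.

**Lemma 1.** *Let $j$ be a repairable node.*

*(a) On a slice where $j$ is free, the messages to $j$ from the other $r$ free nodes jointly take all possible values.*

*(b) If two codewords agree at node $j$ and in the messages to $j$ from $k-1$ other nodes, then they agree in all messages to $j$.*

*Proof.* (a) The frozen nodes send constant messages, so the remaining $r$ messages determine $c_j$. They therefore take $q^\alpha=q^{r\beta}$ values, which is all of them.

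(b) Call the codewords $c$ and $c'$, and freeze those $k-1$ nodes as in $c$. By (a), some $c''$ in this slice sends $j$ exactly the same messages as $c'$ does. Then $c''_j=c'_j=c_j$. So $c''$ and $c$ agree on $k$ nodes, and $c''=c$. ∎

Let $U$ be a set of nodes with optimal-access repair. For $i\notin U$, let $S_i(U)$ be the set of cells of node $i$ that are read by every member of $U$. Thus $S_i(\emptyset)$ is all of node $i$.

**Lemma 2.** *If $|U|\le k-1$, then the sets $S_i(U)$, $i\notin U$, have a common size $s(U)$, and $s(U)\le\alpha/r^{|U|}$.*

*Proof.* Take a slice in which the nodes of $U$ are frozen and $i$ is free. Let $P$ be the set of the other $r$ free nodes, and let $T=\bigcup_{p\in P}S_p(U)$.

Move within the slice by changing node $i$ in a single cell outside $S_i(U)$. Some $j\in U$ does not read that cell. So node $j$ is unchanged, and so are the messages to $j$ from $i$ and from the other $k-2$ frozen nodes. By Lemma 1(b), no cell read by $j$ changes. In particular, no cell of $T$ changes.

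Changing cells one at a time, we see that on the slice the contents of $S_i(U)$ determine the contents of $T$. Hence:

> $(*)$ A subset of $T$ that takes all possible values on the slice has at most $|S_i(U)|$ cells.

For each $p\in P$, the set $S_p(U)$ takes all values, because node $p$ does. So $|S_p(U)|\le|S_i(U)|$. Any two nodes outside $U$ can serve as $i$ and $p$, so these sizes are all equal.

Now suppose that $|U|\le k-2$ and that $i$ has optimal-access repair. The set $\bigcup_{p\in P}S_p(U\cup\{i\})\subseteq T$ takes all values, by Lemma 1(a) for node $i$. So $(*)$ gives
$$r\cdot s(U\cup\{i\})\le s(U).$$
The bound follows by induction from $s(\emptyset)=\alpha$. ∎

*Proof of Theorem 1.* Choose a node other than the $w$ given ones. Each of the $w$ nodes reads a fraction $1/r$ of its cells, so some cell has at least $\lceil w/r\rceil$ readers. Let $U$ consist of $\min\{\lceil w/r\rceil,k-1\}$ of these readers. Then $1\le s(U)\le\alpha/r^{|U|}$. ∎

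## 3. Consequences

The remaining optimal-access bounds of [1, Corollaries III.3–III.5] follow at once, again without linearity.

**Constant read sets.** Suppose that each node $j$ reads the same $\beta$ positions in every helper. Then some position is read by at least $\lceil n/r\rceil$ nodes. Choosing $U$ among them gives $\alpha\ge\min\{r^{\lceil n/r\rceil},r^{k-1}\}$.

**Fewer helpers.** Let $k\le d<n$ and $\sigma=d-k+1$. Consider repair from any $d$ helpers, reading $\alpha/\sigma$ cells of each. Restricting the code to $d+1$ nodes gives an MDS code as in Section 2, with $\sigma$ in place of $r$.

- If $w\le d$ nodes can be repaired in this way, restrict to $d+1$ nodes that include them. This gives $\alpha\ge\min\{\sigma^{\lceil w/\sigma\rceil},\sigma^{k-1}\}$.
- Suppose that all nodes can be repaired in this way, and that the cells read from a helper do not depend on which other helpers are used. Some cell of node $n$ has at least $\lceil (n-1)/\sigma\rceil$ readers. Choose $U$ among them as before, and restrict to $d+1$ nodes that include $U\cup\{n\}$. Lemma 2 gives $\alpha\ge\min\{\sigma^{\lceil (n-1)/\sigma\rceil},\sigma^{k-1}\}$.

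When $r$ divides $n-1$, the bound in [1] is a factor $r$ below the constructions. Lemma 2 closes this gap for $n>r^2+1$.

**Corollary.** *If $r\ge2$ and $n>r^2+1$, then every optimal-access MSR code has $\alpha\ge r^{\lceil n/r\rceil}$.*

*Proof.* Put $m=\lceil(n-1)/r\rceil=\lceil (k-1)/r\rceil+1$, so that $r+1\le m\le k-1$. Theorem 1 gives the claim unless $n=rm+1$. In that case $k-1=r(m-1)\ge m+1$.

Suppose that $\alpha<r^{m+1}$. By Lemma 2, no cell has $m+1$ readers. The average number of readers is $m$, so every cell has exactly $m$. For $|U|=m-1$ and $i\notin U$, sort the cells of $S_i(U)$ by their one remaining reader. This gives
$$s(U)=\Big(\sum_{j\notin U}s(U\cup\{j\})\Big)-s(U\cup\{i\}).$$
Hence $s(U\cup\{i\})$ does not depend on $i$. Any two $m$-sets are connected by single exchanges, so $s$ is constant on $m$-sets. The constant is positive, so every $m$-subset of $\{1,\dots,n-1\}$ is the set of readers of some cell of node $n$. Using $m\ge r+1$, we get
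$$\alpha\ge\binom{rm}{m}=\prod_{t=0}^{m-1}\frac{rm-t}{m-t}\ge r^{m-1}(rm-m+1)\ge r^{m+1},$$
a contradiction. ∎

## 4. Proof of Theorem 2

Assume that nodes $1,\dots,k$ are repairable by linear messages, and let $V=\mathbb F_q^\alpha$. We use the standard reduction of [2] and the spaces $E_t$ introduced in [8]. The reduction follows quickly from Lemma 1.

**Lemma 3.** *There are $\beta$-dimensional subspaces $H_1,\dots,H_{k-1}$ of $V$ with the following property. Let $E_t$ be the space of linear maps $V\to V$ that send each of $H_1,\dots,H_t$ into itself. Then for each $1\le t\le k-1$ there are invertible maps $\phi_1,\dots,\phi_r\in E_{t-1}$ with*
$$V=\phi_1(H_t)\oplus\dots\oplus\phi_r(H_t).$$

*Proof.* Write $c_p=\sum_{i\le k}A_{pi}c_i$ for $p>k$, and $h_{ij}(c_i)=M_{ij}c_i$. Regard $V$ as a space of row vectors, and let $R_{ij}\subseteq V$ be the row space of $M_{ij}$.

Fix $i,j\le k$, and freeze the nodes $\{1,\dots,k\}\setminus\{i\}$ at zero. On this slice $c_p=A_{pi}c_i$, so $A_{pi}$ is invertible.

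If $i=j$, Lemma 1(a) says that the $r$ matrices $M_{pj}A_{pj}$ stack to an invertible matrix. Thus $\dim R_{pj}=\beta$ and
$$V=\bigoplus_{p>k}R_{pj}A_{pj}.\tag{1}$$

If $i\ne j$, compare with the zero codeword in Lemma 1(b). This shows that $M_{ij}c_i=0$ implies $M_{pj}A_{pi}c_i=0$. So $R_{pj}A_{pi}\subseteq R_{ij}$, and by dimensions
$$R_{pj}A_{pi}=R_{ij}.\tag{2}$$

Put $H_j=R_{kj}$ for $j<k$. Given $t$, define
$$\phi_{p-k}(v)=vA_{pk}^{-1}A_{pt}A_{nt}^{-1}A_{nk}\qquad(k<p\le n).$$
For $j<t$, by (2), the four factors carry $H_j$ successively to $R_{pj}$, $R_{tj}$, $R_{nj}$ and $H_j$. So these maps lie in $E_{t-1}$. The first two factors carry $H_t$ to $R_{pt}A_{pt}$, and the last two do not depend on $p$. So (1) gives the direct sum. ∎

Note that $E_t\subseteq E_{t-1}$, and that each $E_t$ is closed under composition and under inverting its invertible members.

*Proof of Theorem 2.* Fix $t$, and put $V_a=\phi_a(H_t)$ and $D=\dim E_{t-1}$. Write linear maps as $r\times r$ block matrices with respect to $V=\bigoplus_aV_a$, so that block $(a,b)$ maps $V_b$ to $V_a$. Choose $D$ of the $\alpha^2$ matrix positions whose entries determine every member of $E_{t-1}$.

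For each pair $(a,b)$, the space $\phi_aE_t\phi_b^{-1}$ is a copy of $E_t$ inside $E_{t-1}$. Its members send $V_b$ into $V_a$, so they vanish on the blocks $(a',b)$ with $a'\ne a$. Hence $\dim E_t$ is at most the number of chosen positions outside those blocks.

Each position lies in those blocks for exactly $r-1$ of the $r^2$ pairs $(a,b)$. Averaging over the pairs gives
$$\dim E_t\le\Big(1-\frac{r-1}{r^2}\Big)\dim E_{t-1}.$$
Since $\dim E_0=\alpha^2$ and $E_{k-1}$ contains the identity,
$$1\le\Big(1-\frac{r-1}{r^2}\Big)^{k-1}\alpha^2\le e^{-(k-1)(r-1)/r^2}\alpha^2.\qquad∎$$

## 5. Proof of Theorem 3

We imitate the pigeonhole step of Section 2. The subspaces $H_t$ may intersect trivially, so we need a substitute for "the cells with at least $m$ readers among the first $t$ nodes".

For $m\in\mathbb Z$, put $F_0^m=V$ if $m\le0$ and $F_0^m=0$ if $m>0$. For $1\le t\le k-1$, put
$$G_t^m=F_{t-1}^m\cap H_t,\qquad F_t^m=F_{t-1}^m+G_t^{m-1}.$$
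By induction, $F_t^m$ is nonincreasing in $m$, equals $V$ for $m\le0$, and is zero for $m>t$. In particular $F_{t-1}^m\cap G_t^{m-1}=G_t^m$.

**Step 1: $F_{k-1}^L\ne0$ for $L=\lceil(k-1)/r\rceil$.** We have
$$\dim F_t^m=\dim F_{t-1}^m+\dim G_t^{m-1}-\dim G_t^m.$$
So $\sum_{m\ge1}\dim F_t^m$ grows by $\dim G_t^0=\alpha/r$ at each step, and it ends at $(k-1)\alpha/r$. Each term is at most $\alpha$, so at least $L$ terms of the final sum are nonzero. The claim follows because the terms are nonincreasing.

**Step 2: a nonincreasing sum.** For a subspace $X\subseteq V$, put
$$\rho_t(X)=\dim\{\psi|_X:\psi\in E_t\}.$$
Suppose that $X\subseteq H_t$. The $r$ spaces $\phi_aE_t\subseteq E_{t-1}$ send $X$ into the independent subspaces $\phi_a(H_t)$. Their restrictions to $X$ therefore form a direct sum, and
$$\rho_{t-1}(X)\ge r\,\rho_t(X).\tag{3}$$

For any subspaces $Y\subseteq X$, the difference $\rho_t(X)-\rho_t(Y)$ is the dimension of $\{\psi|_X:\psi\in E_t,\ \psi|_Y=0\}$. A linear map on $F_t^m$ that vanishes on $G_t^{m-1}$ is determined by its restriction to $F_{t-1}^m$, and that restriction vanishes on $G_t^m$. Using $E_t\subseteq E_{t-1}$ and then (3), we get
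$$\begin{aligned}
\rho_t(F_t^m)-\rho_t(G_t^{m-1})&\le\rho_{t-1}(F_{t-1}^m)-\rho_{t-1}(G_t^m)\\
&\le\rho_{t-1}(F_{t-1}^m)-r\,\rho_t(G_t^m).
\end{aligned}$$
Multiply by $r^m$ and sum over $m\in\mathbb Z$. The sums converge, because $r\ge2$ and the dimensions are bounded and vanish for large $m$. The terms involving $G_t$ cancel between the two sides. Hence
$$\Phi_t=\sum_{m\in\mathbb Z}r^m\rho_t(F_t^m)$$
satisfies $\Phi_t\le\Phi_{t-1}$.

**Step 3: comparing the ends.** The identity lies in $E_{k-1}$, so Step 1 gives $\rho_{k-1}(F_{k-1}^m)\ge1$ for every $m\le L$. Therefore
$$r^L\sum_{m\le0}r^m\le\Phi_{k-1}\le\Phi_0=\alpha^2\sum_{m\le0}r^m,$$
and $\alpha^2\ge r^L$. ∎

Theorem 3 implies Theorem 2, since the weighted AM–GM inequality gives $r^{-1/r}\le\frac1r\cdot\frac1r+\big(1-\frac1r\big)=\frac{r^2-r+1}{r^2}$.
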